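\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\restriction}

\begin{document}

\title{Isomorphism of Bernoulli shifts on a transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a closed transitive group of automorphisms of an infinite, connected,
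locally finite graph, and assume that its non-trivial Bernoulli shifts are essentially
free. We prove that any two i.i.d.\ labelings of the vertices with the same Shannon
entropy are $\Gamma$-equivariantly isomorphic. For unimodular $\Gamma$, Meyerovitch and
Spinka proved this for countable-valued labelings with at least three values, and they
left the two-valued case open. When $\Gamma$ is not unimodular we prove that all
non-trivial Bernoulli shifts are isomorphic, whatever their entropies. Under a mild
condition on the graph, the isomorphisms between finite-valued labelings are finitary and
the freeness assumption is necessary. For example, on a regular tree entropy is a
complete invariant for the full automorphism group, while for the stabilizer of an end
the $2$-shift and the $3$-shift are finitarily isomorphic. The proof is based on the
recognizable markers of Seward and Tucker-Drob.
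\end{abstract}

{\let\thefootnote\relax\footnotetext{\textbf{Keywords:} Bernoulli shift, Ornstein's
theorem, finitary isomorphism, transitive graph, unimodularity, entropy}}

\tableofcontents

\section{Introduction}

Let $\cG$ be an infinite, connected, locally finite graph with vertex set $V$. Let
$\Gamma \leq \Aut(\cG)$ be transitive on $V$ and closed under pointwise convergence, so
that $\Gamma$ is locally compact and each vertex stabilizer $\Gamma_v$ is compact. For a
standard probability space $(L,\lambda)$, the \textbf{Bernoulli shift} with \textbf{base}
$(L,\lambda)$ is the action of $\Gamma$ on $(L^V,\lambda^V)$ given by
\[
(\gamma \cdot x)(v) = x(\gamma^{-1} v).
\]
Its \textbf{entropy} is the Shannon entropy $\sH(\lambda)$, which is $\infty$ if $\lambda$
is not purely atomic, and it is \textbf{non-trivial} if $\sH(\lambda)>0$. An
\textbf{isomorphism} is an equivariant measure preserving Borel bijection between
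invariant conull sets. When the bases are countable, it is \textbf{finitary} if, for both
the map and its inverse, each output coordinate is almost surely determined by finitely
many input coordinates.

When $\cG$ is a Cayley graph of $\Gamma$ these are the usual Bernoulli shifts, and equal
entropy is known to imply isomorphism. This was proved for $\Z$ by Ornstein
\cite{Or70a,Or70b} and in finitary form by Keane and Smorodinsky \cite{KS79}. It was
extended to groups containing $\Z$ by Stepin \cite{St75}, and to amenable groups by
Ornstein and Weiss \cite{OW87}, whose theory also treats unimodular amenable locally
compact groups. Bowen \cite{Bo12} proved it for all countably infinite groups when both
bases have at least three points, and Seward \cite{Se18} removed that restriction.

Meyerovitch and Spinka \cite[Question 1.3]{MS22} asked which permutation groups satisfy
Ornstein's theorem. They proved the analogue of Bowen's result, with finitary maps, for a
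class of unimodular groups satisfying an aperiodicity condition \cite[Theorem 1.4]{MS22},
and left open the problem of removing their assumption that both processes take more than
two values. As they point out, Seward's method does not seem to apply here. It works along
the cosets of a cyclic or finite subgroup, and vertex stabilizers need not preserve such a
structure. In this article we solve their problem for groups acting on graphs, and we also
treat the non-unimodular case, where the answer is of a different kind.

Some hypothesis on $\Gamma$ is needed, since Ornstein's theorem fails if a non-identity
element of $\Gamma$ moves only finitely many vertices \cite{MS22}. We use the following.
\begin{quote}
\textbf{(F)} In every non-trivial Bernoulli shift of $\Gamma$, almost every point has
trivial stabilizer.
\end{quote}
For a $\Gamma$-orbit $E \subseteq V \times V$ write $E[v] = \{u : (v,u) \in E\}$. Call
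$v,w \in V$ \textbf{twins} if $E[v]=E[w]$ for all but finitely many orbits $E$. This is an
invariant equivalence relation. Its classes are singletons if $\Gamma$ acts freely on $V$.
They are also singletons if $\cG$ has \textbf{uniquely centered balls}, meaning that balls
of the same radius with different centers are different. These are the two principal
settings of \cite{MS22}.

\begin{theorem}\label{thm:main}
If $\Gamma$ satisfies \emph{(F)}, then any two Bernoulli shifts of $\Gamma$ with the same
entropy are isomorphic. In addition:
\begin{enumerate}
\item If $\Gamma$ satisfies \emph{(F)} and is not unimodular, then all non-trivial
Bernoulli shifts of $\Gamma$, of finite or infinite entropy, are isomorphic.
\item Suppose that $\Gamma$ satisfies \emph{(F)} and that the twin classes are finite. Then
Bernoulli shifts with countable bases and the same entropy are finitarily isomorphic. If
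moreover $\Gamma$ is not unimodular, then all non-trivial Bernoulli shifts with countable
bases and finite entropy are finitarily isomorphic.
\item If the twin classes are singletons, then \emph{(F)} holds. If they are finite and
\emph{(F)} fails, then $\Gamma$ has two non-isomorphic Bernoulli shifts with the same
entropy.
\end{enumerate}
\end{theorem}

Thus, when the twin classes are finite, Ornstein's theorem holds for $\Gamma$ if and only
if (F) does. We do not know whether finiteness of the twin classes is needed in (2) and
(3). We also mention that the framework of \cite{MS22} allows permutation groups which
preserve no connected locally finite graph, and we do not treat those.

Our main tool comes from Seward and Tucker-Drob \cite{ST16}, who built on Gao, Jackson,
and Seward \cite{GJS16}. Using only two symbols, they create markers which are recognized
by a locally high density of $1$'s, and near each marker they reserve sites whose values
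can be chosen later without affecting recognition. They write information on the reserved
sites, and obtain free factors of arbitrarily small entropy. We find such markers inside a
random two-valued configuration and read information from the reserved sites instead. A
cancellation argument then shows that the resulting small free factor splits off with a
Bernoulli complement.

Applications are given in \S\ref{sec:consequences}. The first assertion of Theorem
\ref{thm:main} and statements (1) and (2) are proved in \S\ref{sec:proof}, and statement
(3) is proved in \S\ref{sec:free}.

\section{Consequences of Theorem 1.1}\label{sec:consequences}

\subsection{Lattices and trees}

Equal entropy is necessary for isomorphism whenever $\Gamma$ contains a suitable discrete
subgroup, and then we obtain a complete classification.

\begin{corollary}\label{cor:sofic}
Suppose that $\Gamma$ satisfies \emph{(F)} and contains a sofic subgroup which acts freely
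and transitively on $V$. Then two Bernoulli shifts of $\Gamma$ are isomorphic if and only
if they have the same entropy.
\end{corollary}

\begin{proof}
An isomorphism for $\Gamma$ is an isomorphism of ordinary Bernoulli shifts over the sofic
subgroup, so the entropies agree by the theorems of Bowen \cite{Bo10} and Kerr and Li
\cite{KL11}. The converse is Theorem \ref{thm:main}.
\end{proof}

In the $d$-regular tree $T_d$, $d \geq 3$, and in the lattice $\Z^d$, every geodesic can be
extended, so balls are uniquely centered. Both are Cayley graphs of residually finite
groups. Hence Corollary \ref{cor:sofic} applies to their full automorphism groups, and for
countable bases the isomorphisms are finitary.

\subsection{Non-unimodular groups}

Passing to a smaller transitive group can destroy the classification entirely.

\begin{corollary}
Let $d \geq 3$ and let $\Gamma$ be the stabilizer in $\Aut(T_d)$ of an end. Then all
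non-trivial Bernoulli shifts of $\Gamma$ are isomorphic, and those with finite bases are
finitarily isomorphic.
\end{corollary}

\begin{proof}
The group $\Gamma$ is closed and transitive. If $u$ is the neighbor of $v$ in the direction
of the end, then $|\Gamma_u v| = d-1$ and $|\Gamma_v u| = 1$, so $\Gamma$ is not
unimodular. Apply Theorem \ref{thm:main}.
\end{proof}

The same phenomenon occurs for generalized Bernoulli shifts of familiar countable groups.

\begin{corollary}
Let $1 \leq m < n$ and let $G = \langle a,t \mid t a^m t^{-1} = a^n \rangle$. Then the
actions of $G$ on $(L^{G/\langle a\rangle}, \lambda^{G/\langle a \rangle})$, for
$\sH(\lambda)>0$, are all isomorphic.
\end{corollary}

\begin{proof}
The set $G/\langle a \rangle$ is the vertex set of the Bass--Serre tree $T_{m+n}$. Let
$\Gamma$ be the closure of the image of $G$ in $\Aut(T_{m+n})$. For adjacent $u,v$ the
numbers $|\Gamma_u v|$ and $|\Gamma_v u|$ are $m$ and $n$ in some order. So $\Gamma$ is not
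unimodular, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Small free factors}

It is shown in \cite[\S 2.3]{ST16} that a free probability measure preserving action of a
countably infinite group has free factors of arbitrarily small entropy. For Bernoulli
shifts on graphs we get direct factors, with a prescribed base.

\begin{corollary}
Suppose that $\Gamma$ satisfies \emph{(F)} and that $\sH(\kappa) \leq \sH(\lambda)$. Then
the Bernoulli shift with base $\lambda$ is isomorphic to the product of the Bernoulli shift
with base $\kappa$ and another Bernoulli shift.
\end{corollary}

\begin{proof}
Choose $\nu$ with $\sH(\kappa)+\sH(\nu)=\sH(\lambda)$ and apply Theorem \ref{thm:main} to
$\lambda$ and $\kappa \times \nu$.
\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

\subsection{Preliminary combinatorics}

Fix $o \in V$. We write $B_r(v)$ and $S_r(v)$ for the closed ball and the sphere of radius
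$r$ about $v$, and $|B_r|$, $|S_r|$ for their sizes. Set $[a]=\{1,\dots,a\}$ and
\[
\Delta(u,v) = |\Gamma_u v| \, / \, |\Gamma_v u| .
\]
We use the following standard facts; see \cite{BLPS99} or \cite[Chapter 8]{LP16}. The
function $\Delta$ is invariant and satisfies $\Delta(u,w)=\Delta(u,v)\Delta(v,w)$. The group
$\Gamma$ is unimodular if and only if $\Delta \equiv 1$. Every diagonally invariant
$f : V \times V \to [0,\infty]$ satisfies the mass transport principle
\begin{equation}\label{eqn:mtp}
\sum_{v} f(o,v) = \sum_{v} f(v,o)\,\Delta(v,o).
\end{equation}

For every value $r$ of $\Delta$, the set $\{v : \Delta(o,v)=r\}$ is infinite. By the
cocycle identity and transitivity it is enough to check this for $r=1$, and we may assume
that $\Delta \not\equiv 1$. Then there are vertices $u$ with $\Delta(u,o)$, and hence
$|\Gamma_u o|$, arbitrarily large, and every $v \in \Gamma_u o$ has $\Delta(o,v)=1$.

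A \textbf{process} is a random function on $V$ whose law is $\Gamma$-invariant. It is
\textbf{free} if its stabilizer is almost surely trivial. By a \textbf{background} we mean
a free, finite-valued process which is a factor of a Bernoulli shift. A \textbf{factor set}
of a background $Z$ is a set $A \subseteq V \times [a]$ which is an equivariant Borel
function of $Z$. Its \textbf{density} $\dens(A)$ is the expected size of
$A \cap (\{o\} \times [a])$. A factor set of density $0$ is almost surely empty.
Approximating by events that depend on finitely many independent labels shows that for
factor sets $A,A' \subseteq V$,
\begin{equation}\label{eqn:mix}
\PP(u \in A,\ v \in A') \longrightarrow \dens(A)\dens(A')
\quad \text{as } \dist(u,v) \to \infty .
\end{equation}

An equivariant object built from $Z$ is \textbf{finitary} if its value at each vertex is
almost surely determined by finitely many coordinates of $Z$. Compositions of finitary maps
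are finitary. The next two lemmas are versions of familiar greedy arguments; compare
\cite{KST99,HP03,MS22}.

\begin{lemma}\label{lem:color}
Let $Z$ be a background and let $j \in \N$. The following exist as equivariant finitary
functions of $Z$.
\begin{enumerate}
\item A linear order $\prec$ on $V$, in the sense that each comparison is finitary.
\item A coloring $c_j$ of $V$ with countably many colors, in which distinct vertices at
distance at most $j$ have distinct colors.
\item A set $Q \subseteq V$ whose points are at distance more than $j$ from one another,
with $\dens(Q) \geq 1/|B_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_n(v)$ be the $\Gamma$-orbit of the pair $(v, Z \res B_n(v))$. For each $n$ it has
finitely many possible values. The set $\{\gamma : \gamma v = w\}$ is compact, so if
$\tau_n(v)=\tau_n(w)$ for all $n$ then some element of $\Stab(Z)$ sends $v$ to $w$. Hence
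almost surely, for all $v \neq w$, we have $\tau_n(v)\neq\tau_n(w)$ for all large $n$.

For (1), order the sequences $(\tau_n(v))_n$ lexicographically. For (2), let
$c_j(v)=(n,\tau_n(v))$, where $n$ is least such that $\tau_n(v) \neq \tau_n(w)$ for all
$w \in B_j(v) \setminus \{v\}$. For (3), run through the colors of $c_j$ in a fixed
enumeration, and at each step put into $Q$ all vertices of the current color that have no
previously chosen vertex within distance $j$. Then $B_j(o)$ always meets $Q$, so
$|B_j|\dens(Q) \geq 1$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $Z$ be a background. The following exist as equivariant functions of $Z$, and they are
finitary if the given sets are.
\begin{enumerate}
\item Given factor sets $A \subseteq V \times [a]$ and $A' \subseteq V \times [a']$ with
$\dens(A) = r \dens(A')$, where $r$ is a value of $\Delta$: a bijection from $A$ to $A'$.
\item Given a factor set $A \subseteq V$ and $0 \leq \theta \leq \dens(A)$: a subset of $A$
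of density $\theta$.
\item Given a factor set $A \subseteq V$: a permutation of $A$ with no finite orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a maximal matching in any graph on a set $V \times [b]$ which is an
equivariant function of $Z$. Define the type of an edge $\{(u,i),(v,i')\}$ to consist of
$j=\dist(u,v)$ and the unordered pair $\{(c_{2j}(u),i),(c_{2j}(v),i')\}$. There are
countably many types, and distinct edges of the same type are disjoint. Run through the
types, and at each step add all edges of the current type whose endpoints are still
unmatched. If the graph is finitary, then so is the matching obtained after finitely many
steps. So the final matching is finitary provided that it almost surely covers every
non-isolated point.

(1). On the disjoint union of $A$ and $A'$, join $(u,i) \in A$ to $(v,i') \in A'$ when
$\Delta(u,v)=r$, and take a maximal matching. There are arbitrarily distant pairs $u,v$ with
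$\Delta(u,v)=r$. So by (\ref{eqn:mix}) the unmatched parts of $A$ and $A'$ cannot both have
positive density. By (\ref{eqn:mtp}), the density of the matched part of $A$ is $r$ times
that of the matched part of $A'$. The same then holds for the unmatched parts, so both are
empty.

(2). Join distinct $u,v \in A$ when $\Delta(u,v)=1$. As in (1), a maximal matching covers
$A$. Let $A^-$ and $A^+$ consist of the $\prec$-smaller and the $\prec$-larger points of the
matched pairs. By (\ref{eqn:mtp}), each has density $\dens(A)/2$. Set $A_0=A$ and
$A_{j+1}=A_j^-$. Since $\dens(A_j) \to 0$, the sets $A_j^+$ almost surely partition $A$,
and $\dens(A_j^+)=2^{-j-1}\dens(A)$. A suitable union of them has density $\theta$.

(3). We partition $A$ at stage $j$ into directed paths with $2^j$ points, whose initial
points form $A_j$. Begin with singletons. To pass to stage $j+1$, append the path starting
at each point of $A_j^+$ to the end of the path starting at its partner in $A_j^-$. Any two
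points $u,v$ of a path have $\Delta(u,v)=1$, so by (\ref{eqn:mtp}) the terminal points at
stage $j$ also have density $2^{-j}\dens(A)$. Thus almost surely every point of $A$ acquires
a successor and a predecessor at a finite stage. The successor map is as required.
\end{proof}

\subsection{Notation and recoding over a background}

We write $\cong$ for isomorphism of processes, $\times$ for independent joining, and
$\cong_Z$ for an isomorphism which leaves the process $Z$ unchanged. For
$t \in [0,\infty]$ we let $I_t$ denote a Bernoulli shift of entropy $t$ with a countable
base. By Lemma \ref{lem:recode} below, the choice of base is immaterial in the presence of
a background. If $A$ is a factor set of $Z$, a \textbf{$\lambda$-labeling of $A$} is a
process which, conditionally on $Z$, assigns independent labels of law $\lambda$ to the
points of $A$, and nothing to other points. A $\lambda$-labeling can be moved along a
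bijection from Lemma \ref{lem:match}.(1), and the result is again a $\lambda$-labeling.

We rely on the following theorem. The first sentence is due to Ornstein \cite{Or70a,Or70b}.
The second is due to Keane and Smorodinsky \cite{KS79} for finite bases, and to Meyerovitch
and Spinka \cite[Theorem 3.1]{MS22} for countable bases.

\begin{theorem}\label{thm:Z}
If $(L,\lambda)$ and $(K,\kappa)$ are standard probability spaces with
$\sH(\lambda)=\sH(\kappa) \leq \infty$, then the shift actions of $\Z$ on
$(L^\Z,\lambda^\Z)$ and $(K^\Z,\kappa^\Z)$ are isomorphic. If $L$ and $K$ are countable,
then they are finitarily isomorphic.
\end{theorem}

In the rest of this subsection $Z$ is a background. With the exception noted in Lemma
\ref{lem:collapse}, each isomorphism is a finite composition of applications of Theorem
\ref{thm:Z} and of bijections from Lemma \ref{lem:match}. It is therefore finitary whenever
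the label spaces are countable and the given data are finitary in $Z$.

The first lemma is the device on which \cite{Bo12,Se18,MS22} are based.

\begin{lemma}\label{lem:recode}
Let $A \subseteq V$ be a factor set, and let $\xi$ and $\xi'$ be a $\lambda$-labeling and a
$\kappa$-labeling of $A$, where $\sH(\lambda)=\sH(\kappa)$. Then
$(Z,\xi) \cong_Z (Z,\xi')$. In particular,
$Z \times I_s \times I_t \cong_Z Z \times I_{s+t}$.
\end{lemma}

\begin{proof}
Take the permutation from Lemma \ref{lem:match}.(3). Given $Z$, the labels along its orbits
are independent sequences of law $\lambda^\Z$. Apply the isomorphism of Theorem \ref{thm:Z}
along each orbit. It commutes with the shift, so no origin needs to be chosen.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $A \subseteq V$ be a factor set of density $m>0$ and let $\xi$ be a $\lambda$-labeling
of $A$. Then $(Z,\xi) \cong_Z Z \times I_{m \sH(\lambda)}$.
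\end{lemma}

\begin{proof}
We may assume that $\sH(\lambda)>0$. For $n \in \N$ write $nm = k+\theta$ with $k$ an
integer and $0 \leq \theta<1$. Along a suitable sequence $n \to \infty$ we have
$\theta \to 0$, while $k/n \to m$. So we can fix $n$ with $k \geq 1$, $\theta \leq m$, and
$\sH(\theta,1-\theta) \leq k \sH(\lambda)/n$. Let $\kappa$ be a countably supported
probability measure with $\sH(\kappa)=\sH(\lambda)/n$.

By Lemma \ref{lem:recode} we can replace $\xi$ with a $\kappa$-labeling of $A \times [n]$.
Choose a factor set $A' \subseteq A \times \{1\}$ of density $\theta$. The set
$(A \times [n]) \setminus A'$ has density $k$, so we can move its labels onto
$V \times [k]$. We now have a copy of $I_{k\sH(\kappa)}$ together with a $\kappa$-labeling
of $A'$, and they are independent given $Z$. If $\theta=0$ we are done.

Otherwise, use Lemma \ref{lem:recode} to recode $I_{k\sH(\kappa)}$ as $U \times I_t$, where
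$U$ is the $\{0,1\}$-valued Bernoulli shift with $\PP(U(o)=1)=\theta$ and
$t+\sH(\theta,1-\theta)=k\sH(\kappa)$. The pair $(Z,U)$ is a background, and over it we can
move the labels from $A'$ onto $\{v : U(v)=1\}$. Together with these labels, $U$ forms a
Bernoulli shift of entropy $\sH(\theta,1-\theta)+\theta\sH(\kappa)$ which is independent of
$Z \times I_t$. The total entropy is $(k+\theta)\sH(\kappa)=m\sH(\lambda)$, and one more
application of Lemma \ref{lem:recode} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:collapse}
If $\Gamma$ is not unimodular, then $Z \times I_s \cong_Z Z \times I_t$ for all
$s,t \in (0,\infty]$. The isomorphism is finitary if $s$ and $t$ are finite.
\end{lemma}

\begin{proof}
Let $r=a/b>1$ be a value of $\Delta$, with $a,b \in \N$. Lemma \ref{lem:match}.(1) gives a
bijection from $V \times [a]$ to $V \times [b]$. Moving labels of entropy $t/b$ along it
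shows that $Z \times I_{rt} \cong_Z Z \times I_t$ for finite $t$. If $t \leq s \leq rt$,
write $t=t_1+t_2$ and $s=rt_1+t_2$ with $t_1,t_2 \geq 0$. Then
\[
Z \times I_s \cong_Z Z \times I_{rt_1} \times I_{t_2}
\cong_Z Z \times I_{t_1} \times I_{t_2} \cong_Z Z \times I_t .
\]
Any two positive finite entropies are joined by finitely many such steps. Finally, by Lemma
\ref{lem:recode} and the finite case applied to each factor separately,
\[
Z \times I_\infty \cong_Z Z \times \prod_{j \geq 1} I_1
\cong_Z Z \times \prod_{j \geq 1} I_{2^{-j}} \cong_Z Z \times I_1 . \qedhere
\]
\end{proof}

\begin{defn}
A finite-valued process $\xi$, defined jointly with a process $Y$, is \textbf{cellular over
$Y$} if there is a partition of $V$ into \textbf{cells} of bounded size, which is an
equivariant function of $Y$, such that:
\begin{enumerate}
\item[(i)] given $Y$, the restrictions of $\xi$ to the cells are independent;
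\item[(ii)] the conditional laws of these restrictions, regarded as decreasing probability
vectors, belong to a fixed finite set.
\end{enumerate}
With $P$ denoting the cell of $o$, we let $h(\xi \mid Y)$ be the expectation of $|P|^{-1}$
times the entropy of the conditional law of $\xi \res P$ given $Y$.
\end{defn}

When we specify the cells, any vertex that is not mentioned forms a cell by itself. The
given data in the next lemma are the cell of $o$ and the conditional law of $\xi$ on it.

\begin{lemma}\label{lem:cell}
If $\xi$ is cellular over the background $Z$, then
$(Z,\xi) \cong_Z Z \times I_{h(\xi \mid Z)}$.
\end{lemma}

\begin{proof}
For each cell, list the possible patterns by decreasing conditional probability, and break
ties lexicographically using $\prec$. Record the position of the actual pattern in this
list at the $\prec$-least vertex of the cell. This converts $\xi$ into finitely many
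conditionally independent $\lambda_i$-labelings of factor sets $A_i$. By Lemmas
\ref{lem:spread} and \ref{lem:recode}, $(Z,\xi) \cong_Z Z \times I_t$ with
$t=\sum_i \dens(A_i)\sH(\lambda_i)$. If $\Gamma$ is unimodular, then $t=h(\xi \mid Z)$ by
(\ref{eqn:mtp}). In general $t$ and $h(\xi \mid Z)$ are finite, and one vanishes exactly
when the other does. So the non-unimodular case follows from Lemma \ref{lem:collapse}.
\end{proof}

\subsection{Outline of the construction}

By the previous subsection, Theorem \ref{thm:main} reduces to finding a common background
inside two Bernoulli shifts, over which both are again Bernoulli. With three or more symbols
one can obtain backgrounds by merging symbols. So the problem is to show that a two-valued
Bernoulli shift $X$ has the form $W \times I_t$, where $W$ is any two-valued Bernoulli shift
of small enough entropy.

We first locate markers in $X$. Each has a reserved zone on which $X$ is constant, and the
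constant can be changed without creating or destroying any marker. Resetting all zones to
$0$ gives a process $Y$, and $X$ consists of $Y$ together with one independent bit per zone.
Suppose for now that $Y$ is free. Then $X \cong Y \times I_\epsilon$ for some $\epsilon>0$,
and we can split $W$ off from $I_\epsilon$.

The difficulty is that the events defining different markers overlap, so that $Y$ has no
evident product structure. We never show that $Y$ is Bernoulli. Instead we use $W$ to choose
a well separated set of vertices, and we reset only the zones of markers in that set. The
resulting process $X'$ is cellular over $W$. It also consists of $Y$ together with
independent bits, now of entropy $\epsilon-\eta$. The point is that $\eta$ has a positive
lower bound which \emph{does not depend on $W$}. Once the entropy of $W$ is below this
bound, $I_\epsilon$ is large enough to supply both $W$ and the bits that turn $Y$ into $X'$.

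Finally, $Y$ is free when the twin classes are finite. In general we only show that its
stabilizer has finite orbits, and we restore some of the bits to obtain a free process.

\subsection{The construction}

Fix $0<p<1$. Let $X$ be the $\{0,1\}$-valued Bernoulli shift with $\PP(X(o)=1)=p$, and
abbreviate $\sH(p,1-p)$ to $\sH(p)$. Fix an integer $N \geq 8$. If the twin classes are
finite, take $N$ to be at least their diameter. Condition (F) is not used before Lemma
\ref{lem:Z}.

\begin{defn}
Let $x \in \{0,1\}^V$. A vertex $u$ is \textbf{saturated} if $x \equiv 1$ on $B_1(u)$. It is
a \textbf{marker} of $x$ if
\begin{enumerate}
\item[(a)] $u$ is saturated, and every saturated $u' \in B_N(u)$ has $B_1(u')=B_1(u)$;
\item[(b)] $x \equiv 0$ on $S_2(u) \cup S_4(u)$;
\item[(c)] $x$ is constant on $S_3(u)$.
\end{enumerate}
We then call $S_3(u)$ a \textbf{zone} of $x$.
\end{defn}

These conditions and the zone depend on $u$ only through $B_1(u)$. Two markers either have
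the same ball of radius $1$, and hence the same zone, or are at distance more than $N$. So
distinct zones are disjoint. Whether $u$ is a marker is determined by $x \res B_{N+1}(u)$.
If $x$ is $1$ on $B_1(u)$ and $0$ on the rest of $B_{N+1}(u)$ then $u$ is a marker, because
all balls of radius $1$ have the same size. Thus
\[
q = \PP(o \text{ is a marker of } X) > 0 .
\]

The next lemma is our form of recognizability.

\begin{lemma}\label{lem:recog}
If $x'$ is obtained from $x$ by changing the constant values on some collection of zones,
then $x$ and $x'$ have the same markers.
\end{lemma}

\begin{proof}
Suppose that $B_1(w)$ meets the zone of a marker $u$. Then either
$w \in S_2(u) \cup S_4(u)$, or $w \in S_3(u)$ and $w$ has a neighbor in $S_2(u)$. In both
cases $B_1(w)$ contains a point of $S_2(u) \cup S_4(u)$. That point lies in no zone, so it
has value $0$ in both $x$ and $x'$. It follows that $x$ and $x'$ have the same saturated
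vertices, and hence the same vertices satisfying (a).

Let $u$ satisfy (a). If $B_4(u)$ meets no zone of $x$, then (b) and (c) are unaffected. If
it meets the zone of a marker $u'$, then $\dist(u,u') \leq 7$ and so $B_1(u)=B_1(u')$. In
that case $u$ is a marker of $x$, the only zone meeting $B_4(u)$ is $S_3(u)$, and (b) and
(c) hold for $x'$ as well.
\end{proof}

Let $Y$ be the process obtained from $X$ by setting the value on every zone to $0$. It has
the same markers and zones as $X$. Put
\[
s=|S_3|, \qquad \beta = \frac{p^s}{p^s+(1-p)^s}, \qquad
\epsilon = \frac{\sH(\beta)}{s}\, \PP(o \text{ lies in a zone}).
\]

\begin{lemma}\label{lem:bits}
Given $Y$, the values of $X$ on the zones are independent, and each equals $1$ with
probability $\beta$. Thus $X$ is cellular over $Y$, with the zones as cells, and
$h(X \mid Y)=\epsilon$.
\end{lemma}

\begin{proof}
Fix $u$. By Lemma \ref{lem:recog}, the event that $u$ is a marker is the intersection of the
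event that $X$ is constant on $S_3(u)$ with an event determined by
$X \res (V \setminus S_3(u))$. When $u$ is a marker, this restriction also determines $Y$
and the values on all other zones. So, given $Y$ and those values, the value on $S_3(u)$ is
$1$ with probability $\beta$. This holds for every $u$, and the lemma follows.
\end{proof}

We next control the symmetries of $Y$. The comparison of sums below is similar to the
treatment of uniquely centered balls in \cite{MS22}.

\begin{lemma}\label{lem:sym}
Almost surely:
\begin{enumerate}
\item every element of $\Stab(Y)$ sends each vertex to one of its twins;
\item every orbit of $\Stab(Y)$ in $V$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $Y(v)$ is determined by $X \res B_{N+4}(v)$. So the restrictions of $Y$ to sets at
pairwise distance at least $\ell=2N+9$ are independent.

We claim that there is a non-increasing sequence $\alpha(n)<1$, $n \geq 1$, tending to $0$,
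such that for every finite non-empty $F \subseteq V$ and every choice of signs,
\begin{equation}\label{eqn:anti}
\PP \Big( \sum_{v \in F} \pm Y(v) = 0 \Big) \leq \alpha(|F|).
\end{equation}
Call $v$ \emph{quiet} if $X \equiv 0$ on $B_4(v) \setminus \{v\}$. Changing $X$ at a quiet
vertex $v$ does not change the set of saturated vertices, and $B_4(v)$ contains no saturated
vertex. So the change does not affect the markers, and it alters $Y$ only at $v$, where
$Y(v)=X(v)$. Choose $F' \subseteq F$ with pairwise distances greater than $8$ and with
$|F'| \geq |F|/|B_8|$. The points of $F'$ are quiet independently, each with probability
$(1-p)^{|B_4|-1}$, and the set $F''$ of quiet points of $F'$ is determined by
$X \res (V \setminus F')$. Given $F''$ and $X \res (V \setminus F'')$, the sum in
(\ref{eqn:anti}) is a constant plus a signed sum of $|F''|$ independent Bernoulli$(p)$
variables. The largest atom of such a sum is at most $\max(p,1-p)$ if $F'' \neq \varnothing$,
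and it tends to $0$ as $|F''| \to \infty$, since at least half of the signs agree. The claim
follows.

(1). Suppose that $v$ and $w$ are not twins. Then $E[v] \triangle E[w]$ is non-empty for
infinitely many orbits $E \subseteq V \times V$. If the pairs in $E$ are at distance $r$,
then this set lies in $S_r(v) \cup S_r(w)$, and there are only finitely many $E$ for each
$r$. So we can choose infinitely many $E$ for which these sets are non-empty and at pairwise
distance at least $\ell$. If an element of $\Stab(Y)$ sends $v$ to $w$, then $Y$ has the
same sum over $E[v]$ as over $E[w]$, for each of the chosen $E$. These are infinitely many
independent events, each of probability at most $\alpha(1)<1$.

(2). Let $\dist(o,w)=D$. If an element of $\Stab(Y)$ sends $o$ to $w$, then $Y$ has the same
sum over $S_{j\ell}(o)$ as over $S_{j\ell}(w)$ for all $1 \leq j \leq D/(3\ell)$. All of
these spheres are at pairwise distance at least $\ell$. So by (\ref{eqn:anti}) the expected
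size of the orbit of $o$ is at most
\begin{equation}\label{eqn:sum}
\sum_{D \geq 0} |S_D| \prod_{1 \leq j \leq D/(3\ell)} \alpha(|S_{j\ell}|).
\end{equation}
Since $|S_{r+r'}| \leq |S_r||S_{r'}|$, the numbers $|S_r|^{1/r}$ converge to their infimum
$\mu \geq 1$. If $\mu=1$, then $|S_D|$ grows subexponentially, while the product in
(\ref{eqn:sum}) decays at least exponentially. If $\mu>1$, then $|S_r| \geq \mu^r \to \infty$,
so the product decays faster than any exponential, while $|S_D| \leq |S_1|^D$. In both cases
(\ref{eqn:sum}) is finite.
\end{proof}

\begin{lemma}\label{lem:Z}
Assume \emph{(F)}. There are a background $Z$ and a number $0<\epsilon_1 \leq \epsilon$ such
that:
\begin{enumerate}
\item[\rm (i)] $Z$ is a factor of $X$, and $Y$ is a factor of $Z$;
\item[\rm (ii)] $X$ is cellular over $Z$, and $h(X \mid Z)=\epsilon_1$;
\item[\rm (iii)] $Z$ is cellular over $Y$, and $h(Z \mid Y)=\epsilon-\epsilon_1$.
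\end{enumerate}
If the twin classes are finite, then we can take $Z=Y$.
\end{lemma}

\begin{proof}
The group $\Stab(Y)$ permutes the zones, with finite orbits by Lemma \ref{lem:sym}.(2). Call
the union of an orbit consisting of $n$ zones an \emph{$n$-cluster}, and fix $n$ such that
$o$ lies in an $n$-cluster with positive probability. Let $Z$ be obtained from $X$ by setting
the value to $0$ on every $n$-cluster on which $X$ is constant. Then (i) holds by Lemma
\ref{lem:recog}.

For (ii), take as cells the $n$-clusters on which $Z \equiv 0$. By Lemma \ref{lem:bits},
given $Z$, the process $X$ is independently constant on each of them, with odds
$\beta^n : (1-\beta)^n$ for the value $1$. Elsewhere $X=Z$. Such cells occur with positive
probability, so $\epsilon_1 = h(X \mid Z)$ is positive. For (iii), take as cells the
$n$-clusters and the zones which lie in no $n$-cluster. Each $n$-cluster has $ns$ vertices
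and carries $n$ independent bits of $X$. The chain rule for entropy, applied in each
$n$-cluster, gives $h(Z \mid Y)+h(X \mid Z)=\epsilon$.

If $\gamma \in \Stab(Z)$, then $\gamma \in \Stab(Y)$, so $\gamma$ maps each $n$-cluster to
itself. Since $X$ is constant on those $n$-clusters where it differs from $Z$, we get
$\gamma \in \Stab(X)$. By (F), $Z$ is free.

Finally, suppose that the twin classes are finite. If $\gamma \in \Stab(Y)$ and $u$ is a
marker, then $\gamma u$ is a marker, and it lies in $B_N(u)$ by Lemma \ref{lem:sym}.(1) and
our choice of $N$. So $u$ and $\gamma u$ have the same zone. Thus every zone is a
$1$-cluster, and $Z=Y$.
\end{proof}

\begin{proposition}\label{prop:split}
Assume \emph{(F)}. There is $0<\delta_0 \leq \sH(p)$ such that for every two-valued Bernoulli
shift $W$ whose entropy $\delta$ satisfies $0<\delta<\delta_0$, we have
\[
X \cong W \times I_{\sH(p)-\delta}.
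\]
If the twin classes are finite, then the isomorphism is finitary.
\end{proposition}

\begin{proof}
Let $Z$ and $\epsilon_1$ be given by Lemma \ref{lem:Z}. Set
\[
R=N+1, \qquad \eta_0=\frac{q\,\sH(\beta)}{|B_{2R}|}, \qquad
\delta_0=\min(\epsilon_1,\eta_0,\sH(p)).
\]
Let $W$ be as in the statement, and take it to be independent of $X$. By (F), both $W$ and
$Y \times W$ are backgrounds. Apply Lemma \ref{lem:cell} to Lemma \ref{lem:Z}.(ii) over $Z$,
and then to Lemma \ref{lem:Z}.(iii) over $Y \times W$. With Lemma \ref{lem:recode}, this
gives
\begin{equation}\label{eqn:one}
X \cong Z \times I_{\epsilon_1} \cong Z \times W \times I_{\epsilon_1-\delta}
\cong Y \times W \times I_{\epsilon-\epsilon_1} \times I_{\epsilon_1-\delta}
\cong Y \times W \times I_{\epsilon-\delta}.
\end{equation}

By Lemma \ref{lem:color}.(3), there is a finitary factor set $Q$ of $W$ whose points are at
distance more than $2R$ from one another, with $\dens(Q) \geq 1/|B_{2R}|$. Put
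\[
\eta = \dens(Q)\, q\, \sH(\beta), \qquad \text{so that} \qquad \eta \geq \eta_0 > \delta .
\]
Call a zone \emph{selected} if it is the zone of a marker belonging to $Q$. Let $X'$ be
obtained from $X$ by setting the value on every selected zone to $0$. We describe the pair
$(W,X')$ in two ways.

First, $X'$ determines $Y$ by Lemma \ref{lem:recog}, and $(Y,W)$ determines which zones are
selected. By Lemma \ref{lem:bits}, $X'$ is cellular over $Y \times W$, with the unselected
zones as cells. The vertex $o$ lies in a selected zone exactly when some $u \in S_3(o)$ is a
marker belonging to $Q$. There is at most one such $u$, so this event has probability
$s \dens(Q) q$. Hence $h(X' \mid Y \times W)=\epsilon-\eta$, and Lemma \ref{lem:cell} gives
\begin{equation}\label{eqn:two}
(W,X') \cong Y \times W \times I_{\epsilon-\eta}.
\end{equation}

Second, the balls $B_R(u)$, $u \in Q$, are pairwise disjoint. The process $X'$ agrees with
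$X$ outside of them, and $X' \res B_R(u)$ is a function of $X \res B_R(u)$ for $u \in Q$. So
$X'$ is cellular over $W$, with these balls as cells. On each ball this function discards
exactly one bit, of law $(\beta,1-\beta)$, when the center is a marker, and it discards
nothing otherwise. So the restriction of $X'$ to the ball has entropy
$|B_R|\sH(p)-q\sH(\beta)$. Since $o$ lies in one of the balls with probability
$|B_R|\dens(Q)$, we obtain $h(X' \mid W)=\sH(p)-\eta$. Lemma \ref{lem:cell} now gives
\begin{equation}\label{eqn:three}
(W,X') \cong W \times I_{\sH(p)-\eta}.
\end{equation}

Combining (\ref{eqn:one}), (\ref{eqn:two}) and (\ref{eqn:three}), and using $\delta<\eta$, we
conclude that
\[
X \cong \big( Y \times W \times I_{\epsilon-\eta} \big) \times I_{\eta-\delta}
\cong \big( W \times I_{\sH(p)-\eta} \big) \times I_{\eta-\delta}
\cong W \times I_{\sH(p)-\delta}.
\]
If the twin classes are finite then $Z=Y$, and each value of $Y$ depends on a bounded ball in
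$X$. All of the cells and conditional laws used above are then finitary, and so is each
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (3)]
Assume (F). Trivial Bernoulli shifts are isomorphic to one another, so let $\xi$ be a
Bernoulli shift with base $(L,\lambda)$, where $\sH(\lambda)>0$. Choose a Borel set
$L_1 \subseteq L$ with $0<p=\lambda(L_1)<1$, and let $X(v)$ indicate whether
$\xi(v) \in L_1$. By (F), $X$ is a background. Over $X$, the process $\xi$ consists of a
$\lambda_1$-labeling of $\{v : X(v)=1\}$ and a conditionally independent
$\lambda_0$-labeling of its complement, where $\lambda_1$ and $\lambda_0$ are the normalized
restrictions of $\lambda$ to $L_1$ and $L \setminus L_1$. Since
\[
\sH(\lambda)=\sH(p)+p\sH(\lambda_1)+(1-p)\sH(\lambda_0),
\]
Lemmas \ref{lem:spread} and \ref{lem:recode} give
$\xi \cong X \times I_{\sH(\lambda)-\sH(p)}$. By Proposition \ref{prop:split} and Lemma
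\ref{lem:recode},
\[
\xi \cong W \times I_{\sH(\lambda)-\delta}
\]
for every two-valued Bernoulli shift $W$ of sufficiently small entropy $\delta>0$, and here
$\sH(\lambda)-\delta>0$.

Given a second non-trivial Bernoulli shift $\xi'$ with base $(K,\kappa)$, we can use the same
$W$ for both, so that also $\xi' \cong W \times I_{\sH(\kappa)-\delta}$. If
$\sH(\lambda)=\sH(\kappa)$, then $\xi \cong \xi'$ by Lemma \ref{lem:recode}. If $\Gamma$ is
not unimodular, then $\xi \cong \xi'$ by Lemma \ref{lem:collapse}. Under the assumptions of
(2), each of the finitely many isomorphisms that we have composed is finitary.
\end{proof}

\section{The freeness condition}\label{sec:free}

It remains to relate (F) to the twin classes. Every non-trivial Bernoulli shift $\xi$ has a
non-trivial two-valued Bernoulli factor $X$, and for the associated process $Y$ we have
$\Stab(\xi) \subseteq \Stab(Y)$. So Lemma \ref{lem:sym}.(1), which does not depend on (F),
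has the following consequence.

\begin{lemma}\label{lem:twins}
If $\xi$ is a non-trivial Bernoulli shift, then almost surely every element of $\Stab(\xi)$
maps each twin class to itself.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}.(3)]
If the twin classes are singletons, then (F) is immediate from Lemma \ref{lem:twins}. Now
suppose that they have finite size $k$, and that any two Bernoulli shifts with the same
entropy are isomorphic. We show that (F) holds.

Let $0<\theta<1$, and consider a base consisting of one atom of mass $1-\theta$ and a
non-atomic part of mass $\theta$. Its Bernoulli shift has infinite entropy, so it is
isomorphic to a Bernoulli shift with a non-atomic base, which is free because all of its
labels are distinct. Isomorphisms preserve stabilizers, and the stabilizer of our shift is
the pointwise stabilizer of the set of vertices with a non-atomic label. Therefore, if
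$A_\theta \subseteq V$ contains each vertex independently with probability $\theta$, then
almost surely only the identity fixes $A_\theta$ pointwise.

Let $\xi$ be a non-trivial Bernoulli shift. There is a Bernoulli shift $\xi'$ with the same
entropy whose base has at least $k$ atoms, and by assumption it suffices to show that $\xi'$
is free. By Lemma \ref{lem:twins}, $\Stab(\xi')$ fixes pointwise every twin class on which
$\xi'$ is injective. Different classes have this property independently, with a common
probability $\rho>0$. Choose $\theta>0$ with $1-(1-\theta)^k \leq \rho$. Then $A_\theta$ can
be coupled with $\xi'$ so that $\xi'$ is injective on every class which meets $A_\theta$.
Under this coupling $\Stab(\xi')$ fixes $A_\theta$ pointwise, and so it is almost surely
trivial.
\end{proof}

\end{document}
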